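\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
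\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The Gauss-Green formula on arbitrary open sets]{The Anzellotti-Gauss-Green Formula on Arbitrary Open Sets of Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Gauss-Green formula for BV functions and bounded divergence-measure fields on every open subset of every complete and separable metric measure space. The traces live on a canonical measure space lying over the boundary, and the class of admissible functions is the largest possible. For a doubling measure with a Poincar\'e inequality, this space consists of boundedly many copies of subsets of the boundary, and the formula extends to sets of finite perimeter. As an application, we characterise the solutions of the least gradient problem on arbitrary open sets.
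\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The purpose of this paper is to remove the assumptions on the space and on the domain from the metric version of Anzellotti's Gauss-Green formula, and then from the resulting description of least gradient functions. Anzellotti \cite{Anz} integrated by parts a BV function $u$ against a bounded vector field $X$ on a Lipschitz domain of $\R^N$, by means of a pairing measure $(X,Du)$ and a bounded normal trace. Crasta and De Cicco \cite{CDC} extended the formula to sets of finite perimeter; see \cite{Gat} for continuous Riemannian metrics. Open sets with cracks were treated by Chen, Li and Torres \cite{CLT}. They found a bounded normal trace whenever $\mathcal H^{N-1}(\partial\Omega\setminus\Omega^{(0)})<\infty$, where $\Omega^{(0)}$ is the set of points at which $\Omega$ has density zero. On still rougher Euclidean sets, Sch\"onherr and Schuricht \cite{SS} represent the boundary term by finitely additive measures.

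In a metric measure space $(\X,d,\nu)$, Gauss-Green formulas were proved for regular balls in \cite{MMS} and for regular domains in \cite{BCM}; see also \cite{BM}. Here, \emph{regular} means that the perimeter equals the upper inner Minkowski content. Under Ricci curvature bounds one can also treat sets of finite perimeter \cite{BG,BPS,BCM}. Our starting point is the formula of G\'orny and Maz\'on \cite[Theorem 3.11]{GM},
\begin{equation}\label{eq:GM}
\int_\Omega u\Div(X)\,d\nu+\int_\Omega(X,Du)=-\int_{\partial\Omega}T_\Omega u\,(X\cdot\nu_\Omega)^-\,d|D\chi_\Omega|.
\end{equation}
Their assumptions are that $\nu$ is doubling, that both $\X$ and $\Omega$ support a $(1,1)$-Poincar\'e inequality, that $\Omega$ is a bounded regular domain satisfying the hypotheses of the trace theorems of \cite{LS2,MSS}, and that $\Div(X)$ is an integrable function.

We show that none of these assumptions is needed once the boundary is chosen correctly. A choice has to be made, since on a slit disk a function has two traces on the slit. To every open set $\Omega\subset\X$ we associate a $\sigma$-finite measure space $(\Sigma,\sigma)$, a projection $\pi:\Sigma\to\partial\Omega$, a trace operator $T$, and a normal trace operator $N$ with $\|NX\|_{L^\infty(\sigma)}\le\|X\|_\infty$. Our main result, Theorem \ref{thm:main}, states that
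\begin{equation}\label{eq:intro}
\int_\Omega \bar u\,d\Div(X)+\int_\Omega(X,Du)=-\int_\Sigma Tu\,NX\,d\sigma .
\end{equation}
Here $\bar u$ is a representative of $u$, and for bounded $u$ the divergence may be any finite measure. The function $u$ ranges over the space $BV_+(\Omega)$ of $L^1$-limits of Lipschitz functions which vanish near $\partial\Omega$ and have uniformly bounded energies. If $\Omega$ is bounded and has finite inner perimeter, these are all the BV functions with integrable trace.

The result is optimal in two respects. If $u\in BV(\Omega)\setminus BV_+(\Omega)$, the left-hand side of \eqref{eq:intro} is not bounded in terms of $\|X\|_\infty$, so no formula of this kind holds for $u$, whatever the boundary. Moreover, $\Sigma$ has no superfluous part. Every function in $L^1(\sigma)$ is a trace, with extension constant arbitrarily close to one, and every function in $L^1(\sigma)\cap L^\infty(\sigma)$ is the normal trace of a field with the same supremum norm.

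When $\nu$ is doubling and $\X$ supports a $(1,1)$-Poincar\'e inequality, we identify $\Sigma$, still with no assumption on $\Omega$. By Theorem \ref{thm:sheets}, the right-hand side of \eqref{eq:intro} equals
\[
-\sum_{j=1}^m\int_{\Gamma_j}T_ju\,N_jX\,d\sigma_j,\qquad \partial\Omega\supset\Gamma_1\supset\dots\supset\Gamma_m .
\]
The number $m$ depends only on the doubling and Poincar\'e constants, each $\sigma_j$ is comparable to the codimension one Hausdorff measure $\cH$ on $\Gamma_j$, and each $T_ju$ is an approximate limit of $u$. For bounded $\Omega$, the formula holds for all bounded BV functions exactly when $\cH(\partial\Omega\setminus\Omega^{(0)})<\infty$, which is the condition of \cite{CLT}. In this case $\sum_j\sigma_j$ is the inner perimeter measure of Korte, Lahti, Li and Shanmugalingam \cite{KLLS}. If ordinary traces exist, only one term remains, and \eqref{eq:GM} is a special case (Corollary \ref{cor:one}). We also obtain the formula on arbitrary sets of finite perimeter in these spaces (Theorem \ref{thm:fp}). Without the Poincar\'e inequality, finitely many copies of the boundary do not suffice (Example \ref{ex:cone}).

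The application concerns the relaxed least gradient problem. Its solutions were characterised by a divergence-free vector field in \cite{MRS} on Lipschitz domains. The same was done in \cite{GM} under the assumptions listed above and similar ones on $\X\setminus\overline\Omega$. For Euclidean open sets, a characterisation without boundary conditions is given in \cite{Gor}. Theorem \ref{thm:lg} gives the characterisation, including the boundary condition, on every open subset of $\X$. Only the existence of an integrable minimiser needs a hypothesis, and some hypothesis is necessary there.

The space $\Sigma$ is a part of the Royden compactification for the exponent one; the compactification itself is a classical device of potential theory \cite{SN}. The main point is that the least energy needed to cut a nonnegative function off near $\partial\Omega$ is additive in that function, and therefore defines a measure.

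Section \ref{sec:prelim} fixes the notions of BV function and vector field. Section \ref{sec:GG} constructs the boundary and proves \eqref{eq:intro}. Section \ref{sec:PI} deals with doubling spaces supporting a Poincar\'e inequality, and Section \ref{sec:LG} with least gradient functions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,d)$ is complete and separable, $\nu$ is a Borel measure which is finite on bounded sets, and $\Omega\subset\X$ is a nonempty open set, possibly unbounded.

\subsection{Lipschitz and BV functions}

The slope of a function is $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$, with the value zero at isolated points. We write $\Lip_{bs}(\X)$ for the Lipschitz functions with bounded support. Fix $x_0\in\X$, let $\delta=\min\{1,\dist(\cdot,\X\setminus\Omega)\}$, and for $k\ge1$ put
\begin{gather*}
\Omega_k=\{\delta>2^{-k}\}\cap B(x_0,k),\\
\omega_k=\min\{1,(k+1-d(\cdot,x_0))^+\},\qquad \eta_k=\min\{\omega_k,(2^{k+1}\delta-1)^+\}.
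\end{gather*}
Then $\eta_k=1$ on $\Omega_k$, $\eta_k=0$ outside $\Omega_{k+1}$, $\supp\eta_k\subset\Omega_{k+2}$, and
\begin{equation}\label{eq:eta}
|\nabla\eta_k|\le 2\delta^{-1}\chi_{\Omega\setminus\Omega_k}\quad\text{in }\Omega .
\end{equation}
Let $\Lip_0(\Omega)$ consist of the Lipschitz functions on $\X$ which vanish outside some $\Omega_k$, and let
\[
\cA=\Big\{v:\Omega\to\R\ :\ v\text{ is Lipschitz on every }\Omega_k,\ \int_\Omega|\nabla v|\,d\nu<\infty\Big\}.
\]
The class $\cA$ contains the constants and is stable under Lipschitz functions of finitely many variables. If $v\in\cA$ and $f\in\Lip_0(\Omega)$, then $vf\in\Lip_0(\Omega)$.

For $U$ open and $u\in L^1(U)$, the total variation is
\[
|Du|(U)=\inf\Big\{\liminf_{n}\int_U|\nabla u_n|\,d\nu\ :\ u_n\in\Lip_{loc}(U),\ u_n\to u\text{ in }L^1(U)\Big\}.
\]
It is lower semicontinuous in $L^1(U)$. The space $BV(\Omega)$ consists of the $u\in L^1(\Omega)$ with $|Du|(\Omega)<\infty$, and is normed by $\|u\|_{L^1}+|Du|(\Omega)$. We write $\Per(E,\cdot)=|D\chi_E|$. We use the following known facts.
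\begin{itemize}
\item For $u\in BV(\Omega)$, the set function $|Du|$ extends to a finite Borel measure on $\Omega$, and $\int_0^\infty\Per(\{u>t\},U)\,dt\le|Du|(U)$ for open $U\subset\Omega$ by the coarea formula \cite{ADM,Mir}.
\item For $u\in BV(\X)$ there are $u_n\in\Lip_{bs}(\X)$ with $u_n\to u$ in $L^1(\X)$ and $\int|\nabla u_n|\,d\nu\to|Du|(\X)$ \cite{APS}.
\end{itemize}
If $(u_n)$ realises $|Du|(\Omega)$, then $|\nabla u_n|\nu\to|Du|$ in duality with $C_b(\Omega)$, by the portmanteau theorem. Hence, for every bounded Lipschitz function $f$,
\begin{equation}\label{eq:leib}
|D(fu)|(\Omega)\le\int_\Omega|f|\,d|Du|+\int_\Omega|u||\nabla f|\,d\nu .
\end{equation}

\subsection{Vector fields and their divergence}

We regard vector fields as derivations, in the spirit of \cite{DiM,Gig}.

\begin{definition}
A \emph{bounded vector field} on $\Omega$ is a linear map $\cA\ni v\mapsto dv(X)\in L^1(\Omega)$ such that, for some constant $C$ and every $v\in\cA$, we have $|dv(X)|\le C|\nabla v|$ a.e. The least such $C$ is $\|X\|_\infty$. We write $X\in\DM(\Omega)$ if there is a finite signed Borel measure $\Div(X)$ on $\Omega$ with
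\[
\int_\Omega f\,d\Div(X)=-\int_\Omega df(X)\,d\nu\qquad\text{for all }f\in\Lip_0(\Omega).
\]
\end{definition}

We identify absolutely continuous measures with their densities. Fields are multiplied by functions according to $dv(uX)=u\,dv(X)$. A field on $\X$ is restricted to $\Omega$ by setting $dv(X)=d(\eta_kv)(X)$ on $\Omega_k$.

The Leibniz rule is automatic. Indeed, let $v,w,vw\in\cA$. Applying the definition to $(v-a)(w-b)$, we get, a.e. and for all rational $a,b$,
\[
|d(vw)(X)-a\,dw(X)-b\,dv(X)|\le\|X\|_\infty\big(|v-a||\nabla w|+|w-b||\nabla v|\big),
\]
and we let $(a,b)\to(v(x),w(x))$. Consequently, for $X\in\DM(\Omega)$ and $v\in\cA\cap L^1(|\Div(X)|)$,
\begin{equation}\label{eq:prod}
\Div(vX)=v\Div(X)+dv(X)\,\nu .
\end{equation}

\begin{remark}
The minimal weak upper gradient does not exceed the slope. So every element of Gigli's module $L^\infty(T\Omega)$ defines a bounded vector field, and the divergence $\Div_0$ of \cite{GM} is a divergence in the above sense. In the setting of \cite{GM}, Lipschitz functions are dense in $W^{1,1}$ and their slope equals the minimal weak upper gradient a.e. (see \cite{Che,HKST}). There the two notions of vector field agree. $\blacksquare$
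\end{remark}

\begin{lemma}\label{lem:HB}
Let $L$ be a linear functional on a subspace of $\cA$ with $|L(v)|\le\int_\Omega|\nabla v|\,d\nu$. Then there is a field $X$ with $\|X\|_\infty\le1$ such that $L(v)=\int_\Omega dv(X)\,d\nu$ on this subspace.
\end{lemma}

\begin{proof}
Consider the vector space of simple maps $\sum_i\chi_{A_i}v_i:\Omega\to\cA$, where $(A_i)$ is a finite Borel partition, with the seminorm $\sum_i\int_{A_i}|\nabla v_i|\,d\nu$. View $L$ as defined on constant maps and extend it by the Hahn-Banach theorem. For $v\in\cA$, the additive set function $A\mapsto L(\chi_Av)$ is bounded in absolute value by $\int_A|\nabla v|\,d\nu$. It is therefore an absolutely continuous measure, and we let $dv(X)$ be its density.
\end{proof}

\section{The Gauss-Green formula on an arbitrary open set}\label{sec:GG}

\subsection{Approximation and the inner variation}

We write $u\sim v$ if $\int_\Omega|u-v|\delta^{-1}d\nu<\infty$. This equivalence relation is preserved by Lipschitz functions of finitely many variables. By \eqref{eq:eta} and \eqref{eq:leib},
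\begin{equation}\label{eq:simzero}
h\in BV(\Omega),\ h\sim0\quad\Longrightarrow\quad(1-\eta_k)h\to0\ \text{ in the norm of }BV(\Omega).
\end{equation}
We begin with an approximation of Meyers-Serrin type; compare \cite[Section 3]{LLW} and \cite[Lemma 3.2]{GM}.

\begin{lemma}\label{lem:MS}
For $u\in BV(\Omega)$ and $\eps>0$ there is $v\in\cA$ with $\sup|v|\le\|u\|_{L^\infty}$ and
\[
\int_\Omega|u-v|\delta^{-1}d\nu\le\eps,\qquad\int_\Omega|\nabla v|\,d\nu\le|Du|(\Omega)+2\eps .
\]
\end{lemma}

\begin{proof}
The functions $\zeta_1=\eta_1$ and $\zeta_k=\eta_k-\eta_{k-1}$ form a partition of unity, and only finitely many of them are nonzero on each $\Omega_j$. Approximating $\eta_{k+2}u\in BV(\X)$, we find $v_k\in\Lip_{bs}(\X)$ with
\[
\int\zeta_k|\nabla v_k|\,d\nu\le\int\zeta_k\,d|Du|+\eps2^{-k},\qquad\int_{\supp\zeta_k}|v_k-u|(\delta^{-1}+|\nabla\zeta_k|)\,d\nu\le\eps2^{-k}.
\]
Let $v=\sum_k\zeta_kv_k$. For every constant $c$ we have $v-c=\sum_k\zeta_k(v_k-c)$. Computing the slope at $x$ with $c=u(x)$ gives $|\nabla v|\le\sum_k(\zeta_k|\nabla v_k|+|v_k-u||\nabla\zeta_k|)$. Both estimates follow, and they survive truncation at the levels $\pm\|u\|_{L^\infty}$.
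\end{proof}

The next definition extends the inner perimeter of \cite{KLLS} from sets to functions.

\begin{definition}
The \emph{inner variation} of $u\in L^1(\Omega)$ is
\[
V(u)=\inf\Big\{\liminf_n\int_\Omega|\nabla f_n|\,d\nu\ :\ f_n\in\Lip_0(\Omega),\ f_n\to u\text{ in }L^1(\Omega)\Big\},
\]
and $BV_+(\Omega)=\{u\in L^1(\Omega):V(u)<\infty\}$.
\end{definition}

The functional $V$ is subadditive, absolutely homogeneous and lower semicontinuous in $L^1(\Omega)$. It dominates the total variation in $\X$ of the zero extension of $u$. To measure the cost of cutting off, set
\begin{gather*}
\Phi_k=\{\varphi\in\Lip_0(\Omega):0\le\varphi\le1,\ \varphi=1\text{ on }\Omega_k\},\\
p_k(u)=\inf_{\varphi\in\Phi_k}\int_\Omega|u||\nabla\varphi|\,d\nu,\qquad p(u)=\lim_{k\to\infty}p_k(u)=\sup_kp_k(u).
\end{gather*}
The quantity $p(u)$ is homogeneous, is monotone in $|u|$, and does not depend on the values of $u$ on any fixed $\Omega_j$. By \eqref{eq:eta}, it vanishes if $u\sim0$. For $u\in BV(\Omega)$ and $\varphi\in\Phi_k$, multiplying the approximations of Lemma \ref{lem:MS} by $\varphi$ gives $V(u\varphi)\le|Du|(\Omega)+\int|u||\nabla\varphi|\,d\nu$. Letting $k\to\infty$, we obtain
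\begin{equation}\label{eq:easy}
V(u)\le|Du|(\Omega)+p(u).
\end{equation}

\begin{proposition}\label{prop:key}
If $u\in BV(\Omega)$, $v\in\cA$ and $u\sim v$, then $V(u)=|Du|(\Omega)+p(v)$.
\end{proposition}

\begin{proof}
Let $u_j=u-(1-\eta_j)(u-v)$. By \eqref{eq:simzero} and \eqref{eq:easy}, $V(u-u_j)\to0$. Hence $V(u_j)\to V(u)$ and $|Du_j|(\Omega)\to|Du|(\Omega)$, so we may assume that $u=v$ outside some $\Omega_j$. Then $p(u)=p(v)$, and one inequality is \eqref{eq:easy}.

For the other, suppose that $V(u)<\infty$ and let $f_n\in\Lip_0(\Omega)$ realise $V(u)$. By lower semicontinuity on $\Omega_k$,
\begin{equation}\label{eq:tail}
\limsup_n\int_{\Omega\setminus\Omega_k}|\nabla f_n|\,d\nu\le V(u)-|Du|(\Omega_k).
\end{equation}
Fix $k\ge j$ and $t>0$, and define
\[
\psi_n=\min\Big\{1,\frac{|f_n|+t\eta_{k+2}}{|v|+t}\Big\}\in\Lip_0(\Omega),\qquad\varphi_n=1-(1-\eta_k)(1-\psi_n)\in\Phi_k .
\]
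Where the quotient exceeds one, $\psi_n$ is locally constant. Elsewhere the quotient rule applies. Thus
\[
(|v|+t)|\nabla\psi_n|\le|\nabla f_n|+t|\nabla\eta_{k+2}|+|\nabla v| .
\]
Where $|\nabla\eta_k|>0$ we have $\eta_{k+2}=1$ and $u=v$, so that $|v|(1-\psi_n)\le|u-f_n|$. Therefore
\[
p_k(v)\le\int_\Omega|u-f_n||\nabla\eta_k|\,d\nu+\int_{\Omega\setminus\Omega_k}\big(|\nabla f_n|+t|\nabla\eta_{k+2}|+|\nabla v|\big)\,d\nu .
\]
Let $n\to\infty$ using \eqref{eq:tail}, then $t\to0$, and finally $k\to\infty$.
\end{proof}

Note that \eqref{eq:tail} holds for every $u\in BV_+(\Omega)$. By Proposition \ref{prop:key},
\[
\cJ:=\cA\cap BV_+(\Omega)=\{v\in\cA\cap L^1(\Omega):p(v)<\infty\}.
\]
This is a vector space, and it contains every $v\in\cA$ such that $|v|\le|w|$ for some $w\in\cJ$.

\begin{lemma}\label{lem:add}
$(1)$ If $v,w\in\cA$ are nonnegative, then $p(v+w)=p(v)+p(w)$.

$(2)$ Let $w\in\cJ$ and $v_n\in\cA$ satisfy $0\le v_n\le w$, $v_n\to0$ in $L^1(\Omega)$ and
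\[
\lim_{k\to\infty}\limsup_{n\to\infty}\int_{\Omega\setminus\Omega_k}|\nabla v_n|\,d\nu=0 .
\]
Then $p(v_n)\to0$.
\end{lemma}

The last hypothesis holds in particular if the slopes $|\nabla v_n|$ have a common integrable majorant.

\begin{proof}
(1) Clearly $p_k(v+w)\ge p_k(v)+p_k(w)$. Conversely, given $\varphi,\psi\in\Phi_k$ and $t>0$, put $a=(v+t)/(v+w+2t)$ and $\zeta=a\varphi+(1-a)\psi\in\Phi_k$. We have
\[
|\nabla\zeta|\le a|\nabla\varphi|+(1-a)|\nabla\psi|+|\varphi-\psi||\nabla a|,\qquad(v+w+2t)|\nabla a|\le|\nabla v|+|\nabla w| .
\]
Since $\varphi=\psi$ on $\Omega_k$, this gives
\[
(v+w)|\nabla\zeta|\le(v+t)|\nabla\varphi|+(w+t)|\nabla\psi|+\chi_{\Omega\setminus\Omega_k}(|\nabla v|+|\nabla w|).
\]
Integrate, let $t\to0$, take the infimum over $\varphi$ and $\psi$, and let $k\to\infty$.

(2) For fixed $k$, the functions $z_n=w-(1-\eta_k)v_n$ converge to $w$ in $L^1(\Omega)$. By (1), $p(z_n)=p(w-v_n)=p(w)-p(v_n)$. Proposition \ref{prop:key} yields
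\[
V(z_n)\le V(w)-p(v_n)+\int_{\Omega\setminus\Omega_k}|\nabla v_n|\,d\nu+\int_\Omega v_n|\nabla\eta_k|\,d\nu .
\]
Since $V(w)\le\liminf_nV(z_n)$, we get $\limsup_np(v_n)\le\limsup_n\int_{\Omega\setminus\Omega_k}|\nabla v_n|\,d\nu$. Let $k\to\infty$.
\end{proof}

\subsection{The boundary measure and the trace}

Let $\cR$ be the closure of the image of $\Omega$ in the compact space $[-\infty,\infty]^{\cA}$ under the map $x\mapsto(v(x))_{v\in\cA}$. Each $v\in\cA$ gives a continuous coordinate function $\hat v:\cR\to[-\infty,\infty]$. Identities and non-strict inequalities between such functions pass from $\Omega$ to $\cR$ by continuity. The functions $\hat v$ with $v$ bounded form a vector lattice which contains the constants and separates points. By the Stone-Weierstrass theorem, they are dense in $C(\cR)$.

\begin{proposition}\label{prop:sigma}
There are a Borel set $\Sigma\subset\cR$, a $\sigma$-finite Borel measure $\sigma$ on $\Sigma$ and a continuous map $\pi:\Sigma\to\partial\Omega$ such that:
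\begin{enumerate}
\item $p(v)=\int_\Sigma|\hat v|\,d\sigma$ for every $v\in\cJ$;
\item the functions $\hat v$ with $v\in\cJ$ bounded are dense in $L^1(\sigma)$;
\item $\hat v$ is finite $\sigma$-a.e. for every $v\in\cA$;
\item $\hat f=f\circ\pi$ on $\Sigma$ for every $f\in\Lip_{bs}(\X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the measure.} By Lemma \ref{lem:add}(1), $\Lambda(v)=p(v^+)-p(v^-)$ is a positive linear functional on $\cJ$. The set $O=\bigcup_{w\in\cJ}\{\hat w\ne0\}$ is open in $\cR$. For every compact $K\subset O$ there is a nonnegative $w_K\in\cJ$ with $\hat w_K\ge1$ on $K$. Hence every bounded $v\in\cA$ with $\supp\hat v\subset K$ belongs to $\cJ$, and $|\Lambda(v)|\le p(w_K)\sup|v|$.

Every $g\in C_c(O)$ is a uniform limit of such functions $\hat v$, with $K=\supp g$. Indeed, if $|\hat v-g|\le\eps$, we may replace $v$ by $(v-\eps)^+-(v+\eps)^-$. So $\Lambda$ induces a positive linear functional on $C_c(O)$. Let $\sigma$ be the Radon measure on $O$ which represents it. Property (2) holds on $O$, because $C_c(O)$ is dense in $L^1(\sigma)$.

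For nonnegative $w\in\cJ$, the function $w^n=\min\{(w-1/n)^+,n\}$ extends to an element of $C_c(O)$. Lemma \ref{lem:add}(2) gives $p(w-w^n)\to0$. By monotone convergence, $p(w)=\int_O\hat w\,d\sigma$, which is (1) on $O$.

\emph{Step 2: $\sigma$-finiteness.} Map the nonnegative elements of $\cJ$ into the separable metrisable space $L^1(\Omega)\times\R^\N$ by
\[
w\mapsto\Big(w,\Big(\int_{\Omega\setminus\Omega_k}|\nabla w|\,d\nu\Big)_k\Big),
\]
and choose a sequence $(w_i)$ whose image is dense in the range. The set $O'=\bigcup_i\{\hat w_i>0\}$ is $\sigma$-finite. Given a nonnegative $w\in\cJ$, take $w_{i_n}\to w$ in the above sense. Lemma \ref{lem:add}(2) applies to $(w-w_{i_n})^+$, so
\[
\int_{O\setminus O'}\hat w\,d\sigma\le p\big((w-w_{i_n})^+\big)\to0 .
\]
Thus (1) and (2) hold on $O'$, to which we now restrict $\sigma$. A Borel set is then null if and only if the integral of $\hat w$ over it vanishes for every bounded nonnegative $w\in\cJ$. Let $w$ denote any such function.

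\emph{Step 3: finiteness and the projection.} For $v\in\cA$, Lemma \ref{lem:add}(2) gives
\[
\int_{\{|\hat v|=\infty\}}\hat w\,d\sigma\le p\big(\min\{w,|v|/n\}\big)\to0,
\]
which proves (3). Next, let $\rho_x=\min\{1,d(\cdot,x)\}\in\cA$, let $(x_i)$ be dense in $\X$, and put $g_n=\min_{i\le n}\rho_{x_i}$. Then $g_n\downarrow0$ in $\Omega$ and $|\nabla(wg_n)|\le|\nabla w|+w$, so $p(wg_n)\to0$. Hence $\inf_i\hat\rho_{x_i}(\xi)=0$ for $\sigma$-a.e. $\xi$. We also have
\[
|\hat\rho_x-\hat\rho_y|\le\min\{1,d(x,y)\}\le\hat\rho_x+\hat\rho_y .
\]
By completeness, for each such $\xi$ there is a unique point $\pi(\xi)\in\X$ with $\hat\rho_{\pi(\xi)}(\xi)=0$, and this point lies in $\overline\Omega$. If $f\in\Lip_{bs}(\X)$, then $|f-f(x)|\le C_f\rho_x$ for all $x$, so $\hat f(\xi)=f(\pi(\xi))$. In particular $\pi$ is continuous. Finally, $\int\eta_k\circ\pi\,d\sigma=p(\eta_k)=0$ for all $k$, so $\pi(\xi)\notin\Omega$ for $\sigma$-a.e. $\xi$. We let $\Sigma$ be the set of $\xi\in O'$ for which $\pi(\xi)$ exists and lies in $\partial\Omega$.
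\end{proof}

\begin{definition}
The \emph{trace} of $u\in BV(\Omega)$ is $Tu=\hat v|_\Sigma$, where $v\in\cA$ and $v\sim u$.
\end{definition}

Such a $v$ exists by Lemma \ref{lem:MS}. If $v'$ is another one, then $p(v-v')=0$, so $\hat v=\hat v'$ $\sigma$-a.e. Thus $Tu$ is a well-defined element of $L^0(\sigma)$, the space of finite measurable functions modulo null sets.

\begin{theorem}\label{thm:trace}
The operator $T:BV(\Omega)\to L^0(\sigma)$ has the following properties.
\begin{enumerate}
\item $T(F(u_1,\dots,u_n))=F(Tu_1,\dots,Tu_n)$ for every Lipschitz $F$ with $F(0)=0$. In particular, $T$ is linear, order preserving, and multiplicative on bounded functions. Also, $Tf=f\circ\pi$ for $f\in\Lip_{bs}(\X)$.
\item For $u\in BV_+(\Omega)$,
\begin{equation}\label{eq:V}
V(u)=|Du|(\Omega)+\int_\Sigma|Tu|\,d\sigma .
\end{equation}
\item If $u\in BV(\Omega)$ and $|u|\le|u'|$ for some $u'\in BV_+(\Omega)$, then $u\in BV_+(\Omega)$. If $1\in BV_+(\Omega)$, then $BV_+(\Omega)=\{u\in BV(\Omega):Tu\in L^1(\sigma)\}$.
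\item For $h\in L^1(\sigma)$ and $\eps>0$ there is $v\in\cJ$ such that $Tv=h$ and $\int_\Omega(|v|+|\nabla v|)\,d\nu\le\|h\|_{L^1(\sigma)}+\eps$.
\item The kernel of $T$ in $BV_+(\Omega)$ is the closure in $BV(\Omega)$ of the set of BV functions which vanish outside some $\Omega_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds because $F$ preserves $\cA$ and the relation $\sim$. Part (2) combines Propositions \ref{prop:key} and \ref{prop:sigma}.

(3) Take $v\sim u$ and $v'\sim u'$ in $\cA$. Then $z=\max\{-|v'|,\min\{v,|v'|\}\}$ satisfies $z\sim u$ and $p(z)\le p(v')<\infty$, so $u\in BV_+(\Omega)$. If $1\in BV_+(\Omega)$, it follows that the truncations of any $u\in BV(\Omega)$ lie in $BV_+(\Omega)$. Their inner variations are at most $|Du|(\Omega)+\int|Tu|\,d\sigma$, and we use lower semicontinuity.

(4) We use Gagliardo's construction by layers. Write $h=\sum_n\hat v_n$ with $v_n\in\cJ$ and $\sum_np(v_n)\le\|h\|_{L^1}+\eps/2$. Choose $k_n\ge n$ large and $\varphi_n\in\Phi_{k_n}$ almost optimal for $p_{k_n}(v_n)$, so that $z_n=(1-\varphi_n)v_n$ satisfies
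\[
\int_\Omega(|z_n|+|\nabla z_n|)\,d\nu\le p(v_n)+\eps2^{-n-1}.
\]
The sum $v=\sum_nz_n$ is finite on each $\Omega_k$ and obeys the required estimate. Since $Tz_n=\hat v_n$ and $\sum_nV(z_n)<\infty$, we have $V(v-\sum_{n\le l}z_n)\to0$. So $v\in\cJ$, and $Tv=h$ by \eqref{eq:V}.

(5) A function $u$ in this closure satisfies $V(u)\le|Du|(\Omega)$, by \eqref{eq:easy} and lower semicontinuity. Hence $Tu=0$. Conversely, let $u\in BV_+(\Omega)$ have zero trace and let $v\in\cA$, $v\sim u$. Then $p(v)=0$, so $v\varphi_k\to v$ in $BV(\Omega)$ for suitable $\varphi_k\in\Phi_k$. Moreover, $\eta_k(u-v)\to u-v$ by \eqref{eq:simzero}.
\end{proof}

Optimal cut-off functions recover the measure $\sigma$ in the following sense.

\begin{lemma}\label{lem:opt}
Let $w\in\cJ$ be bounded and nonnegative. Suppose that $\varphi_n\in\Phi_{k_n}$, $k_n\to\infty$ and $\int w|\nabla\varphi_n|\,d\nu\to p(w)$. Then $\int vw|\nabla\varphi_n|\,d\nu\to\int_\Sigma\hat v\hat w\,d\sigma$ for every bounded $v\in\cA$.
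\end{lemma}

\begin{proof}
We may assume that $0\le v\le1$. The lower limit is at least $p(vw)=\int\hat v\hat w\,d\sigma$. The same holds with $1-v$ in place of $v$, and the sum of the two sequences tends to $p(w)=p(vw)+p((1-v)w)$.
\end{proof}

\begin{example}\label{ex:cone}
Let $Z\subset[0,1]$ be compact and totally disconnected, with a probability measure $\mu$. Give $\X=\{(t,tz):t\in[0,1],\,z\in Z\}$ the maximum distance of $\R^2$ and the image $\nu$ of $dt\otimes\mu$. Let $\Omega=\X\setminus\{0\}$. If $h$ is locally constant on $Z$, then $v(t,tz)=h(z)$ belongs to $\cA$ and $p(v)=\int|h|\,d\mu$. The upper bound is given by cut-offs depending only on $t$, and the lower bound by integration along the rays. Thus $L^1(\mu)$ embeds isometrically in $L^1(\sigma)$, although $\partial\Omega$ is a single point.

If $\mu$ is uniform on $n$ points, then $\X$ is doubling, supports a Poincar\'e inequality, and $\Omega$ has at least $n$ sides at the origin. If $Z$ is the middle-thirds Cantor set with its natural measure, then $\nu$ is still doubling, and $L^1(\sigma)$ has infinite dimension. $\blacksquare$
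\end{example}

\subsection{The pairing and the main theorem}

We consider $X\in\DM(\Omega)$ and $u\in BV(\Omega)$ such that
\begin{equation}\label{eq:pair}
u\in L^\infty(\Omega),\qquad\text{or}\qquad\Div(X)\in L^1(\Omega)\ \text{ and }\ u\Div(X)\in L^1(\Omega).
\end{equation}
For bounded $\Omega$, the second alternative contains the condition $\Div(X)\in L^q$, $u\in L^{q'}$ of \cite{GM}.

\begin{proposition}\label{prop:pair}
Under \eqref{eq:pair}, there is a finite signed measure $\Div(uX)$ on $\Omega$ with $\int f\,d\Div(uX)=-\int u\,df(X)\,d\nu$ for all $f\in\Lip_0(\Omega)$. Moreover, $u$ has a Borel representative $\bar u\in L^1(|\Div(X)|)$ for which the measure
\[
(X,Du):=\Div(uX)-\bar u\Div(X)
\]
satisfies $|(X,Du)|\le\|X\|_\infty|Du|$.
\end{proposition}

If $\Div(X)\in L^1(\Omega)$, the representative plays no role and $(X,Du)$ is the pairing of \cite{GM}. Otherwise the pairing depends on $\bar u$, as it already does in $\R^N$, but the sum $\bar u\Div(X)+(X,Du)$ does not.

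\begin{proof}
Let $u$ be bounded, and take $v_n$ from Lemma \ref{lem:MS} with $\eps=1/n$. Along a subsequence, $v_n$ converges weakly* in $L^\infty(\nu+|\Div(X)|)$ to some $\bar u$, and $\bar u=u$ $\nu$-a.e. The measures $|\nabla v_n|\nu$ converge to $|Du|$ in duality with $C_b(\Omega)$, so they are tight. By Prokhorov's theorem, a subsequence of $dv_n(X)\nu$ converges to a measure whose variation is at most $\|X\|_\infty|Du|$. Now pass to the limit in \eqref{eq:prod}.

In the second case of \eqref{eq:pair}, let $u^M$ be the truncation of $u$ at $\pm M$. Since $|Du^M|\le|Du|$, we have $\Div(u^MX)=u^M\Div(X)+\theta_M|Du|$ with $|\theta_M|\le\|X\|_\infty$. Along a sequence $M\to\infty$, $\theta_M$ converges weakly* in $L^\infty(|Du|)$ to some $\theta$. The measure $\Div(uX)=u\Div(X)+\theta|Du|$ has the required properties, and along this sequence
\begin{equation}\label{eq:trunc}
\Div(u^MX)(\Omega)\to\Div(uX)(\Omega).\qedhere
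\end{equation}
\end{proof}

The following duality formula is a version, with zero boundary values, of the one in \cite{DiM}.

\begin{lemma}\label{lem:dual}
For $u\in L^1(\Omega)$,
\[
V(u)=\sup\Big\{-\int_\Omega u\Div(X)\,d\nu\ :\ \|X\|_\infty\le1,\ \Div(X)\in L^1(\Omega)\cap L^\infty(\Omega)\Big\}.
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from the definitions. Since $V$ is sublinear and lower semicontinuous, $V(u)$ is the supremum of $\int ug\,d\nu$ over those $g\in L^\infty(\Omega)$ for which $\int fg\,d\nu\le V(f)$ on $L^1(\Omega)$. For such $g$ we have $|\int fg\,d\nu|\le\int|\nabla f|\,d\nu$ on $\Lip_0(\Omega)$. Lemma \ref{lem:HB} gives $X$ with $\|X\|_\infty\le1$ and $\int df(X)\,d\nu=\int fg\,d\nu$ on $\Lip_0(\Omega)$. Then $\Div(\omega_kX)=-\omega_kg+d\omega_k(X)$ lies in $L^1\cap L^\infty$, and $-\int u\Div(\omega_kX)\,d\nu\to\int ug\,d\nu$.
\end{proof}

We can now prove the main result.

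\begin{theorem}\label{thm:main}
Let $\Omega$ be any nonempty open subset of $\X$.
\begin{enumerate}
\item For every $X\in\DM(\Omega)$ there is a unique $NX\in L^\infty(\sigma)$ such that
\begin{equation}\label{eq:GG}
\int_\Omega\bar u\,d\Div(X)+\int_\Omega(X,Du)=-\int_\Sigma Tu\,NX\,d\sigma
\end{equation}
for all $u\in BV_+(\Omega)$ satisfying \eqref{eq:pair}. The operator $N$ is linear and $\|NX\|_{L^\infty(\sigma)}\le\|X\|_\infty$.
\item If $u\in BV(\Omega)\setminus BV_+(\Omega)$, then the left-hand side of \eqref{eq:GG} is unbounded on the set of fields with $\|X\|_\infty\le1$ and $\Div(X)\in L^1(\Omega)\cap L^\infty(\Omega)$.
\item For every $h\in L^1(\sigma)\cap L^\infty(\sigma)$ there is a field $Y$ with $\Div(Y)\in L^1(\Omega)$, $NY=h$ and $\|Y\|_\infty=\|h\|_{L^\infty(\sigma)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The left-hand side of \eqref{eq:GG} is $\Div(uX)(\Omega)$. By dominated convergence, for any choice of $\varphi_k\in\Phi_k$,
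\begin{equation}\label{eq:flux}
\Div(uX)(\Omega)=-\lim_{k\to\infty}\int_\Omega u\,d\varphi_k(X)\,d\nu .
\end{equation}
For bounded $v\in\cJ$, taking almost optimal $\varphi_k$ gives
\[
|\Div(vX)(\Omega)|\le\|X\|_\infty\,p(v)=\|X\|_\infty\|\hat v\|_{L^1(\sigma)}.
\]
By Proposition \ref{prop:sigma}(2), the map $\hat v\mapsto-\Div(vX)(\Omega)$ extends uniquely to a functional on $L^1(\sigma)$ of norm at most $\|X\|_\infty$. Let $NX\in L^\infty(\sigma)$ represent it.

If $u\in BV_+(\Omega)$ is bounded, choose a bounded $v\in\cJ$ with $v\sim u$. By \eqref{eq:eta} and \eqref{eq:flux} with $\varphi_k=\eta_k$, we have $\Div(uX)(\Omega)=\Div(vX)(\Omega)$, and \eqref{eq:GG} follows. For unbounded $u$, apply this to the truncations and use \eqref{eq:trunc} and $Tu\in L^1(\sigma)$.

(2) This follows from Lemma \ref{lem:dual}, because $|\int_\Omega(X,Du)|\le|Du|(\Omega)$.

(3) By Theorem \ref{thm:trace}(4) and truncation, $h=\hat z$ for some $z\in\cJ$ with $|z|\le\|h\|_{L^\infty}$. We treat $w=z^+$ and $w=z^-$ separately and subtract the resulting fields. It is thus enough to find $Y$ with $\Div(Y)\in L^1(\Omega)$, $NY=\hat w$ and $|dv(Y)|\le w|\nabla v|$ for all $v\in\cA$.

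By Lemma \ref{lem:dual}, \eqref{eq:GG} and Proposition \ref{prop:key}, there are fields $X_n$ with $\|X_n\|_\infty\le1$, with integrable divergence, and with
\[
-\Div(wX_n)(\Omega)\ge V(w)-2^{-n}-|Dw|(\Omega)=p(w)-2^{-n}.
\]
Inductively choose increasing $k_n$ and $\varphi_n\in\Phi_{k_n}$ such that $\supp\varphi_{n-1}\subset\Omega_{k_n}$ and
\[
|\Div(wX_i)|(\Omega\setminus\Omega_{k_n})\le2^{-n}\quad(i\le n),\qquad\int_\Omega w|\nabla\varphi_n|\,d\nu\le p(w)+2^{-n}.
\]
For $n\ge2$ and $i\in\{n-1,n\}$ we get
\[
\int w\,d\varphi_n(X_i)\,d\nu=-\int\varphi_n\,d\Div(wX_i)\ge p(w)-3\cdot2^{-n}.
\]
Since $d\varphi_n(X_i)\le|\nabla\varphi_n|$, it follows that
\begin{equation}\label{eq:align}
\int_\Omega w\,\big||\nabla\varphi_n|-d\varphi_n(X_i)\big|\,d\nu\le4\cdot2^{-n},\qquad i\in\{n-1,n\}.
\end{equation}
Define $Y=w\sum_{n\ge1}(\varphi_{n+1}-\varphi_n)X_n$. The sum is finite on each $\Omega_k$, and its coefficients are nonnegative with sum at most one. Hence $|dv(Y)|\le w|\nabla v|$. By \eqref{eq:prod},
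\[
\Div(Y)=\sum_{n\ge1}(\varphi_{n+1}-\varphi_n)\Div(wX_n)-w\,d\varphi_1(X_1)+\sum_{n\ge2}w\,d\varphi_n(X_{n-1}-X_n).
\]
Both series converge in $L^1(\Omega)$, the first by the choice of $k_n$ and the second by \eqref{eq:align}.

Where $|\nabla\varphi_n|>0$, we have $\varphi_i=0$ for $i<n$ and $\varphi_i=1$ for $i>n$. Therefore
\[
d\varphi_n(Y)=w\big((1-\varphi_n)\,d\varphi_n(X_n)+\varphi_n\,d\varphi_n(X_{n-1})\big),
\]
and \eqref{eq:align} shows that $d\varphi_n(Y)-w|\nabla\varphi_n|\to0$ in $L^1(\Omega)$. By \eqref{eq:flux} and Lemma \ref{lem:opt}, $\int\hat v\,NY\,d\sigma=\int\hat v\hat w\,d\sigma$ for all bounded $v\in\cJ$. Thus $NY=\hat w$.
\end{proof}

\begin{remark}
The boundary is determined by \eqref{eq:V}. Suppose that $T'$ is a linear lattice homomorphism of $BV_+(\Omega)$ onto some space $L^1(\sigma')$, and that it satisfies \eqref{eq:V}. Then $Tu\mapsto T'u$ is a well-defined isometric lattice isomorphism of $L^1(\sigma)$ onto $L^1(\sigma')$. $\blacksquare$
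\end{remark}

\section{The Gauss-Green formula in doubling spaces with a Poincar\'e inequality}\label{sec:PI}

In this Section, $\nu$ is doubling and $\X$ supports a weak $(1,1)$-Poincar\'e inequality; in particular, closed balls are compact \cite{BB}. The set $\Omega$ is still an arbitrary open set. All constants denoted by $C,C_1,Q,\lambda,\gamma,m$ depend only on the doubling and Poincar\'e constants.

Let $\cH_R(A)$ be the infimum of $\sum_i\nu(B(x_i,r_i))/r_i$ over the covers of $A$ by balls with $r_i\le R$, and let $\cH=\lim_{R\to0}\cH_R$. Put $\theta_E(x,r)=\nu(E\cap B(x,r))/\nu(B(x,r))$. We denote by $E^{(0)}$ and $E^{(1)}$ the sets where $\theta_E(x,r)$ tends to $0$ and to $1$ as $r\to0$, and by $\partial_*E$ the complement of their union. If $E$ has finite perimeter, then for suitable $Q>1$ and $\lambda\ge1$,
\begin{gather}
\min\{\theta_E(x,r),1-\theta_E(x,r)\}^{1-1/Q}\le C\,\frac{r\Per(E,B(x,\lambda r))}{\nu(B(x,r))},\label{eq:iso}\\
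C^{-1}\cH\res\partial_*E\le\Per(E,\cdot)\le C\,\cH\res\partial_*E;\label{eq:amb}
\end{gather}
see \cite{Amb,Mir}. As usual, a set and its complement have the same perimeter. We use the cut-offs $\beta_{x,r}=\min\{1,(3-2d(\cdot,x)/r)^+\}$. They equal one on $B(x,r)$, are supported in $B(x,2r)$, and are $2/r$-Lipschitz.

\subsection{Density estimates}

Let $K$ be compact with $\cH(K)<\infty$. Take the maximum of the cut-offs of a finite, almost optimal cover of $K$ by small balls. This gives Lipschitz functions $f_n:\X\to[0,1]$ with
\begin{equation}\label{eq:cover}
f_n=1\text{ near }K,\quad\supp f_n\subset\{\dist(\cdot,K)<1/n\},\quad\limsup_n\int|\nabla f_n|\,d\nu\le C\cH(K).
\end{equation}

\begin{lemma}\label{lem:tau}
Let $F$ have finite perimeter, and let $\tau$ be a finite signed measure on $\X$ with $|\int f\,d\tau|\le\int_F|\nabla f|\,d\nu$ for all $f\in\Lip_{bs}(\X)$. Then $|\tau|\le C\cH$ and $|\tau|(F^{(0)})=0$.
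\end{lemma}

\begin{proof}
Testing with \eqref{eq:cover} gives $|\tau(K)|\le C\cH(K)$ for compact $K$. The first claim follows by the Hahn decomposition and inner regularity.

For the second, we first show that for some constant $M$ and for $\tau^+$-a.e. $x$ there are arbitrarily small radii with
\begin{equation}\label{eq:dbl}
\tau^+(B(x,10\lambda r))\le M\tau^+(B(x,r)).
\end{equation}
By doubling, there is $s$ such that any subset of a fixed ball is covered by $O(r^{-s})$ balls of radius $r$ centred in this subset. So the points of the fixed ball with $\tau^+(B(x,r))\le r^{s+1}$ form a set of $\tau^+$-measure $O(r)$. Let $r_n=(10\lambda)^{-n}$. By the Borel-Cantelli lemma, for $\tau^+$-a.e. $x$ we have $\tau^+(B(x,r_n))>r_n^{s+1}$ for all large $n$. This forces \eqref{eq:dbl} for infinitely many $r_n$, with $M=(10\lambda)^{s+2}$.

By symmetry, it suffices to prove that $\tau^+(A)=0$ for every Borel set $A\subset F^{(0)}$ with $\tau^-(A)=0$. Let $U\supset A$ be open with $\tau^-(U)<\eps$. For $x\in A$ and small $r$, testing with $\beta_{x,r}$ and using \eqref{eq:iso} gives
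\[
\tau^+(B(x,r))-\tau^-(B(x,2r))\le\frac2r\nu(F\cap B(x,2r))\le C\theta_F(x,2r)^{1/Q}\Per(F,B(x,2\lambda r)).
\]
For $\tau^+$-a.e. $x\in A$, choose $r<1$ satisfying \eqref{eq:dbl}, so small that this estimate holds, $B(x,2\lambda r)\subset U$ and $C\theta_F(x,2r)^{1/Q}\le\eps$. The $5r$-covering lemma, applied to the balls $B(x,2\lambda r)$, yields $\tau^+(A)\le M\eps(1+\Per(F,\X))$. Let $\eps\to0$.
\end{proof}

The next result is an analogue of Ambrosio's estimates \cite{Amb} for the contact set of $E$ with $\partial\Omega$. This set may contain points of $E^{(1)}$, which the perimeter does not see. The proof uses De Giorgi's density iteration and the boxing argument, as in \cite{KKST}.

\begin{proposition}\label{prop:dens}
Let $E\subset\Omega$ satisfy $\chi_E\in BV_+(\Omega)$. Put $\mu_E=\pi_\#(T\chi_E\,\sigma)$ and $A_E=\partial\Omega\setminus E^{(0)}$. Then
\[
C^{-1}\cH\res A_E\le\mu_E\le C\,\cH\res A_E,
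\]
and $\liminf_{r\to0}\theta_E(x,r)\ge\gamma>0$ for $\cH$-a.e. $x\in A_E$.
\end{proposition}

\begin{proof}
\emph{Step 1: the upper bound.} The set $E$ has finite perimeter in $\X$, and $T\chi_E$ is an integrable characteristic function. By Theorem \ref{thm:main}(3), there is $Y$ with $\|Y\|_\infty\le1$ and $NY=T\chi_E$. Formula \eqref{eq:GG} for $u=f\chi_E$ reads
\begin{equation}\label{eq:muE}
\int_{\partial\Omega} f\,d\mu_E+\int_\Omega f\,d\Div(\chi_EY)=-\int_Edf(Y)\,d\nu,\qquad f\in\Lip_{bs}(\X).
\end{equation}
The two measures on the left are mutually singular. Lemma \ref{lem:tau}, applied to their sum, gives $\mu_E\le C\cH\res A_E$.

\emph{Step 2: the lower density.} Let $\kappa=|D\chi_E|\res\Omega+|\Div(\chi_EY)|$, and put $e(x,r)=r\kappa(B(x,r))/\nu(B(x,r))$. For $t>0$ and open $U\supset\partial\Omega$, the $5r$-covering lemma gives
\[
\cH\big(\{x\in\partial\Omega:\limsup_{r\to0}e(x,r)>t\}\big)\le C\kappa(U)/t .
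\]
Since $\kappa(\partial\Omega)=0$, we have $e(x,r)\to0$ for $\cH$-a.e. $x\in\partial\Omega$. Fix such a point in $A_E$, and write $\theta(r)=\theta_E(x,r)$ and $e(r)=e(x,r)$. By \eqref{eq:V}, \eqref{eq:leib} and \eqref{eq:muE},
\[
\Per(E,B(x,r/2))\le V(\beta_{x,r/2}\chi_E)\le\frac8r\nu(E\cap B(x,r))+\kappa(B(x,r)).
\]
Let $r'=r/(2\lambda)$. By doubling and \eqref{eq:iso},
\[
\theta(r')\le C_1\theta(r),\qquad\text{and}\qquad\theta(r')^{1-1/Q}\le C_1(\theta(r)+e(r))\quad\text{if }\theta(r')\le1/2 .
\]
Choose $\gamma\in(0,1)$ with $C_1\gamma\le1/2$ and $(C_1t)^{Q/(Q-1)}\le t/2$ for $0\le t\le2\gamma$. Suppose that $e\le\gamma$ on $(0,r]$ and $\theta(r)\le\gamma$. Then $\theta(r')\le(\theta(r)+e(r))/2\le\gamma$. Iterating, we get $\theta((2\lambda)^{-n}r)\to0$, and hence $x\in E^{(0)}$ by doubling. This is a contradiction, so $\theta(r)>\gamma$ for all small $r$.

\emph{Step 3: the lower bound.} Up to an $\cH$-null set, $A_E$ is the increasing union of the closed sets
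\[
A^l=\{x\in\partial\Omega:\theta_E(x,r)\ge\gamma\text{ for all }r<1/l\}.
\]
It suffices to prove $\cH(K)\le C\mu_E(K)$ for compact $K\subset A^l$, since then $\cH\res A^l$ is finite and hence inner regular.

Let $f\in\Lip_{bs}(\X)$ take values in $[0,1]$ and equal one near $K$, and let $f_n\in\Lip_0(\Omega)$ realise $V(f\chi_E)$. Fix $k$, and take $R<1/l$ so small that $U=\{\dist(\cdot,K)<\lambda R\}$ is contained in $\{f=1\}\setminus\Omega_k$. By the coarea formula, there are $t_n\in(1/4,3/4)$ such that $F_n=\{f_n>t_n\}$ satisfies $\Per(F_n,U)\le2\int_U|\nabla f_n|\,d\nu$. Moreover, $\nu(U\cap E\setminus F_n)\to0$. Thus, for large $n$, we have $\theta_{F_n}(x,R)>\gamma/2$ for all $x\in K$.

On the other hand, $F_n$ is at positive distance from $K$. So each $x\in K$ has a radius $r_x\le R$ with $\theta_{F_n}(x,r_x)>\gamma/2\ge\theta_{F_n}(x,r_x/2)$. By doubling, both $F_n$ and its complement fill a definite proportion of $B(x,r_x)$, and \eqref{eq:iso} gives $\nu(B(x,r_x))/r_x\le C\Per(F_n,B(x,\lambda r_x))$. The $5r$-covering lemma, \eqref{eq:tail} and \eqref{eq:V} now yield
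\[
\cH_{5\lambda R}(K)\le C\limsup_n\int_U|\nabla f_n|\,d\nu\le C\Big(\int f\,d\mu_E+|D(f\chi_E)|(\Omega\setminus\Omega_k)\Big).
\]
Let $R\to0$, then $k\to\infty$, and finally $f\downarrow\chi_K$.
\end{proof}

\subsection{The sides of an open set}

We say that $a\in\R$ is the \emph{approximate limit of $u$ at $x$ along $E$} if $E\cap\{|u-a|>\eps\}$ has density zero at $x$ for every $\eps>0$. It is unique if $x\notin E^{(0)}$.

\begin{theorem}\label{thm:sheets}
For every open set $\Omega\subset\X$ there are a measurable partition $\Sigma=\Sigma_1\cup\dots\cup\Sigma_m$ and Borel sets $\partial\Omega\supset\Gamma_1\supset\dots\supset\Gamma_m$ of $\sigma$-finite $\cH$-measure, possibly empty, with the following properties.
\begin{enumerate}
\item The measure $\sigma_j=\pi_\#(\sigma\res\Sigma_j)$ satisfies $C^{-1}\cH\res\Gamma_j\le\sigma_j\le C\cH\res\Gamma_j$, and $h\mapsto h\circ\pi$ is a bijection of $L^0(\sigma_j)$ onto $L^0(\sigma\res\Sigma_j)$.
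\item Write $Tu=(T_ju)\circ\pi$ and $NX=(N_jX)\circ\pi$ on $\Sigma_j$. For $u\in BV_+(\Omega)$ and $X\in\DM(\Omega)$ satisfying \eqref{eq:pair},
\[
\int_\Omega\bar u\,d\Div(X)+\int_\Omega(X,Du)=-\sum_{j=1}^m\int_{\Gamma_j}T_ju\,N_jX\,d\sigma_j .
\]
\item For $\cH$-a.e. $x\in\Gamma_j$ there is a set $E_j(x)\subset\Omega$ with lower density at least $\gamma$ at $x$, such that for every $u\in BV(\Omega)$ and $\cH$-a.e. $x\in\Gamma_j$, the number $T_ju(x)$ is the approximate limit of $u$ at $x$ along $E_j(x)$.
\end{enumerate}
\end{theorem}

This is a boundary counterpart of the theorem of Lahti and Shanmugalingam \cite{LS1} that a BV function has boundedly many jump values.

\begin{proof}
First, every $S\subset\Sigma$ of finite measure is the trace of a set. Indeed, take $v\in\cJ$ with $Tv=\chi_S$, and take $t\in(1/3,2/3)$ such that $E_S=\{v>t\}$ has finite perimeter in $\Omega$. Since
\[
\min\{1,(3v-2)^+\}\le\chi_{E_S}\le\min\{1,3v^+\},
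\]
Theorem \ref{thm:trace} gives $\chi_{E_S}\in BV_+(\Omega)$ and $T\chi_{E_S}=\chi_S$.

(1) Exhaust $\Sigma$ by sets $S_n$ of finite measure, and let $\Gamma=\bigcup_nA_{E_{S_n}}$. By Proposition \ref{prop:dens} and monotone convergence, $\cH\res\Gamma$ is $\sigma$-finite, and for every measurable $S\subset\Sigma$,
\[
\pi_\#(\sigma\res S)=a_S\,\cH\res\Gamma\qquad\text{with }a_S\in\{0\}\cup[C^{-1},C]\text{ a.e.}
\]
The density $a_S$ is additive in $S$. Let $\mathcal F$ be the family of sets $S$ with $a_S>0$ a.e. on $\Gamma_1=\{a_\Sigma>0\}$. Let $a_*$ be the essential infimum of $\{a_S:S\in\mathcal F\}$; it is the pointwise infimum along some sequence $S^n\in\mathcal F$. Partition $\Gamma_1$ into Borel sets $G_n$ on which $a_{S^n}<a_*+C^{-1}$. Then $\Sigma_1=\bigcup_n(S^n\cap\pi^{-1}(G_n))$ belongs to $\mathcal F$, and $a_{\Sigma_1}<a_*+C^{-1}$ a.e.

Let $S\subset\Sigma_1$ and $G=\{a_S>0\}\cap\{a_{\Sigma_1\setminus S}>0\}$. The set $(S\cap\pi^{-1}(G))\cup(\Sigma_1\setminus\pi^{-1}(G))$ belongs to $\mathcal F$, and on $G$ its density is at most $a_{\Sigma_1}-C^{-1}<a_*$. Hence $\cH(G)=0$, which means that $S=\Sigma_1\cap\pi^{-1}(\{a_S>0\})$ up to a null set. It follows that every measurable function on $\Sigma_1$ factors through $\pi$.

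Repeat the construction with $\Sigma\setminus\Sigma_1$ in place of $\Sigma$, and so on. Each step lowers the density of the remainder by at least $C^{-1}$ wherever it is positive. After $m\le C^2$ steps the remainder is null, and we add it to $\Sigma_1$.

(2) This is \eqref{eq:GG}.

(3) Partition $\Gamma_j$ into countably many Borel sets $G$ with $\cH(G)<\infty$. For $x\in G$, let $E_j(x)=E:=E_S$, where $S=\Sigma_j\cap\pi^{-1}(G)$. Then $\mu_E=\sigma_j\res G$, so by Proposition \ref{prop:dens} the set $E$ has lower density at least $\gamma$ at $\cH$-a.e. point of $G$.

Let $u\in BV(\Omega)$. For a.e. $t\in\R$, the set $F=E\cap\{u>t\}$ satisfies $\chi_F\in BV(\Omega)$, and then $\chi_F\in BV_+(\Omega)$ by Theorem \ref{thm:trace}(3). We have $\chi_F\le\chi_E$ and $\min\{\chi_F,(t-u)^+\}=0$, so $T\chi_F$ vanishes outside $S\cap\{Tu\ge t\}$. Thus $\mu_F(G\cap\{T_ju<t\})=0$. By the lower bound in Proposition \ref{prop:dens}, $F$ has density zero at $\cH$-a.e. point of $G\cap\{T_ju<t\}$. Use this for a countable dense set of levels $t$, and for both $u$ and $-u$.
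\end{proof}

We now compare these objects with the usual ones. The ordinary trace $T_\Omega u(x)$ is the number $a$, if there is one, for which the mean of $|u-a|$ over $\Omega\cap B(x,r)$ tends to zero. For open $U$, the inner perimeter $P_+(\Omega,U)$ is the infimum of $\liminf_n\int_Ug_{\psi_n}d\nu$ over all $\psi_n\in\Lip_{loc}(U)$ which vanish on $U\setminus\Omega$ and converge to $\chi_\Omega$ in $L^1(U)$. Here $g_\psi$ is the minimal $1$-weak upper gradient, which satisfies $|D\psi|(U)\le\int_Ug_\psi\,d\nu\le\int_U|\nabla\psi|\,d\nu$. If $P_+(\Omega,\X)<\infty$, then $P_+(\Omega,\cdot)$ extends to a Radon measure. For these facts, see \cite{KLLS}.

\begin{corollary}\label{cor:one}
Let $\Omega$ be bounded and let $A=\partial\Omega\setminus\Omega^{(0)}$. The following are equivalent:
\[
\text{\rm(i) }BV(\Omega)\cap L^\infty(\Omega)\subset BV_+(\Omega);\qquad\text{\rm(ii) }P_+(\Omega,\X)<\infty;\qquad\text{\rm(iii) }\cH(A)<\infty .
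\]
In this case $\sum_j\sigma_j=P_+(\Omega,\cdot)$, and this measure is comparable to $\cH\res A$.

Suppose in addition that every bounded BV function has an ordinary trace $\cH$-a.e. on $A$. Then $\sigma_j=0$ for $j\ge2$, and
\[
\int_\Omega\bar u\,d\Div(X)+\int_\Omega(X,Du)=-\int_{\partial\Omega}T_\Omega u\,N_1X\,dP_+(\Omega,\cdot)
\]
whenever $(X,u)$ satisfies \eqref{eq:pair} and $u$ has an ordinary trace in $L^1(P_+(\Omega,\cdot))$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:trace}(3), condition (i) means that $V(1)<\infty$. Clearly $P_+(\Omega,\X)\le V(1)$. If $\psi\in\Lip_{loc}(\X)$ vanishes outside $\Omega$, then $(\psi-\eps)^+$ has compact support in $\Omega$, so $V((\psi-\eps)^+)\le\int g_\psi\,d\nu$ by \eqref{eq:easy}. By lower semicontinuity, $V(1)=P_+(\Omega,\X)$. So (i) and (ii) are equivalent. Proposition \ref{prop:dens} with $E=\Omega$ shows that they imply (iii), and that $\pi_\#\sigma$ is then comparable to $\cH\res A$.

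Assume (iii). A measurable set $E$ with $\cH(\partial_*E)<\infty$ has finite perimeter \cite[Theorem 1.1]{Lah}, and this applies to $\Omega$. Fix $k$; all radii below are smaller than $2^{-k-2}$. Cover $A$ by balls $B(x_i,r_i)$ which meet $A$ and satisfy $\sum_i\nu(B(x_i,r_i))/r_i\le\cH(A)+1$. The uncovered part $K$ of $\partial\Omega$ is a compact subset of $\Omega^{(0)}$, so $\Per(\Omega,K)=0$ by \eqref{eq:amb}. It is the union of the sets $K_l=\{x\in K:\theta_\Omega(x,r)\le1/2\text{ for }r<1/l\}$. Cover $K_l$ by the balls $B(y,r)$ centred at a maximal $r$-separated subset. By \eqref{eq:iso} and bounded overlap, for a sufficiently small $r=r(l)$,
\[
\sum_y\frac{\nu(\Omega\cap B(y,2r))}r\le C\Per\big(\Omega,\{\dist(\cdot,K)<2\lambda r\}\big)\le2^{-l}.
\]
From all these balls select a finite cover of $\partial\Omega$, and let $f$ be the maximum of their cut-offs. Then $\chi_\Omega(1-f)\in\Phi_k$, and so $p_k(1)\le C(\cH(A)+1)$. Hence $V(1)<\infty$.

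Next, take $\varphi_n$ as in Lemma \ref{lem:opt} with $w=1$. Then $|\nabla\varphi_n|\nu\to\pi_\#\sigma$ weakly, so $P_+(\Omega,U)\le\pi_\#\sigma(\overline U)$ for open $U$. It follows that $P_+(\Omega,\cdot)\le\pi_\#\sigma$ on compact sets, and hence on Borel sets. Both measures have total mass $V(1)$, so they are equal.

Finally, by Theorem \ref{thm:sheets}(3), $T_ju=T_\Omega u$ at $\cH$-a.e. point of $\Gamma_j$ where the ordinary trace exists. Apply this to $u=\chi_{E_{\Sigma_1}}$, for which $T_1u=1$ and $T_2u=0$. Under the additional assumption we get $\cH(\Gamma_2)=0$. The formula follows from Theorems \ref{thm:trace}(3) and \ref{thm:sheets}(2).
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 3.11]{GM}, we have $\cH(\partial\Omega)<\infty$, every BV function has an integrable ordinary trace, and $P_+(\Omega,\cdot)=|D\chi_\Omega|$. So Corollary \ref{cor:one} contains \eqref{eq:GM}. On non-regular domains, the inner perimeter cannot be replaced by the perimeter while keeping $\|N_1X\|_{L^\infty}\le\|X\|_\infty$. Following \cite[Section 4]{KLLS}, let $\Omega$ be the unit disk in the plane with weight $1$ inside and $\alpha<1$ outside. Its perimeter is $2\pi\alpha$, while the field $X(x)=x$ has flux $2\pi$. $\blacksquare$
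\end{remark}

\subsection{Sets of finite perimeter}

Since Theorem \ref{thm:sheets} allows cracks, we may apply it to the complements of compact subsets of $\partial_*E$. This gives a metric counterpart of the formula of \cite{CDC}.

\begin{theorem}\label{thm:fp}
Let $\chi_E\in BV(\X)$. There are measures $\sigma^E_j\le C\Per(E,\cdot)$, $j=1,\dots,m$, and linear operators
\[
T^E_j:BV(\X)\cap L^\infty(\X)\to L^\infty(\sigma_j^E),\qquad N^E_j:\DM(\X)\to L^\infty(\sigma_j^E),
\]
which do not increase the supremum norms, such that for all $u$ and $X$ in these spaces,
\[
\int_{E^{(1)}}\bar u\,d\Div(X)+\int_{E^{(1)}}(X,Du)=-\sum_{j=1}^m\int_{\partial_*E}T^E_ju\,N^E_jX\,d\sigma^E_j .
\]
For $\sigma_j^E$-a.e. $x$, the number $T_j^Eu(x)$ is the approximate limit of $u$ at $x$ along a subset of $E$ which does not depend on $u$ and has lower density at least $\gamma$ at $x$.
\end{theorem}

\begin{proof}
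We may assume that $|u|\le1$ and $\|X\|_\infty\le1$. Let $\tau=\Div(u\chi_EX)$. Testing with $\omega_k$ shows that $\tau(\X)=0$. By Lemma \ref{lem:tau}, $|\tau|\le C\cH$ and $|\tau|(E^{(0)})=0$. The same lemma, applied to $\Div(uX)-\tau$ and $F=\X\setminus E$, gives
\[
\Div(uX)(E^{(1)})=\tau(E^{(1)})=-\tau(\partial_*E).
\]
By \eqref{eq:amb}, up to an $\cH$-null set, $\partial_*E$ is a countable disjoint union of compact sets $K$ with $\cH(K)<\infty$. Fix one of them and let $\Omega=\X\setminus K$. Since $\nu(K)=0$, we have $\partial\Omega=K$. The cut-offs $(1-f_n)\omega_n$, with $f_n$ from \eqref{eq:cover}, show that $p(u\chi_E)\le C\cH(K)$. Hence $u\chi_E\in BV_+(\Omega)$, and Theorem \ref{thm:sheets} for this $\Omega$ gives
\[
\tau(K)=-\tau(\Omega)=\sum_{j=1}^m\int_KT_ju\,N_jX\,T_j\chi_E\,d\sigma_j .
\]
On $K$ define $\sigma_j^E=T_j\chi_E\,\sigma_j$, $T_j^E=T_j$ and $N_j^E=N_j$, and sum over the sets $K$. For $\sigma_j^E$-a.e. $x$ we have $T_j\chi_E(x)=1$, so $E_j(x)\setminus E$ has density zero at $x$. The last claim therefore holds with the set $E_j(x)\cap E$.
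\end{proof}

\section{Least gradient functions on arbitrary open sets}\label{sec:LG}

We return to the general assumptions of Section \ref{sec:prelim}. Given $g\in BV(\Omega)$, define on $L^1(\Omega)$ the convex functional
\[
\cT_g(u)=|Du|(\Omega)+\int_\Sigma|Tu-Tg|\,d\sigma\qquad\text{if }u-g\in BV_+(\Omega),
\]
and $\cT_g(u)=+\infty$ otherwise. By Theorem \ref{thm:trace}(4), this covers all boundary data in $L^1(\sigma)$. By Corollary \ref{cor:one}, in the setting of \cite{GM} it is the functional studied there. The following notion of solution is modelled on \cite{GM,MRS}. We use the convention $\sign(0)=[-1,1]$.

\begin{definition}\label{def:sol}
A function $u\in g+BV_+(\Omega)$ \emph{solves the Dirichlet problem for the $1$-Laplacian} with datum $g$ if there is $X\in\DM(\Omega)$ with $\|X\|_\infty\le1$ such that
\[
\Div(X)=0,\qquad(X,Du)=|Du|,\qquad NX\in\sign(Tu-Tg)\quad\sigma\text{-a.e.}
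\]
\end{definition}

\begin{theorem}\label{thm:lg}
For every open set $\Omega\subset\X$ and every $g\in BV(\Omega)$,
\begin{equation}\label{eq:duality}
\inf\cT_g=\max\Big\{\int_\Omega(X,Dg)\ :\ \|X\|_\infty\le1,\ \Div(X)=0\Big\}.
\end{equation}
A function minimises $\cT_g$ if and only if it is a solution in the sense of Definition \ref{def:sol}. Every maximiser $X$ in \eqref{eq:duality} satisfies the conditions of that definition for all minimisers.
\end{theorem}

\begin{proof}
Let $X$ be admissible in \eqref{eq:duality} and let $u\in g+BV_+(\Omega)$. By \eqref{eq:GG} applied to $u-g$,
\begin{equation}\label{eq:weak}
\int_\Omega(X,Dg)=\int_\Omega(X,Du)+\int_\Sigma(Tu-Tg)\,NX\,d\sigma\le\cT_g(u).
\end{equation}
Equality holds exactly when the pair $(u,X)$ satisfies Definition \ref{def:sol}. So all the assertions follow once we find an admissible $X$ with $\int_\Omega(X,Dg)\ge\inf\cT_g$.

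Take $v\in\cA$ with $v\sim g$, and let
\[
M=\inf\Big\{\int_\Omega|\nabla(v+f)|\,d\nu:f\in\Lip_0(\Omega)\Big\}.
\]
Each $v+f-g$ lies in $BV_+(\Omega)$ and has zero trace, so $\inf\cT_g\le M$. The linear functional $L(tv+f)=tM$ on $\R v+\Lip_0(\Omega)$ is well defined, since $M=0$ if $v\in\Lip_0(\Omega)$. It satisfies the hypothesis of Lemma \ref{lem:HB}. The resulting field has $\|X\|_\infty\le1$, $\Div(X)=0$ and $\int_\Omega dv(X)\,d\nu=M$. By \eqref{eq:weak} with $u=v$ and by \eqref{eq:prod}, $\int_\Omega(X,Dg)=M$.
\end{proof}

We say that $u\in BV(\Omega)$ is a \emph{least gradient function} if $|Du|(\Omega)\le|D(u+h)|(\Omega)$ for every $h\in BV(\Omega)$ which vanishes outside some $\Omega_k$. If closed balls are compact, these are the perturbations with compact support.

\begin{corollary}
A function $u\in BV(\Omega)$ is a least gradient function if and only if there is $X$ with $\|X\|_\infty\le1$, $\Div(X)=0$ and $(X,Du)=|Du|$.
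\end{corollary}

\begin{proof}
Take $g=u$. If such an $X$ exists, then $u$ minimises $\cT_u$, so it is a least gradient function. Conversely, let $u$ be a least gradient function, and let $v$ and $M$ be as in the previous proof. By Theorem \ref{thm:trace}(5), $|Du|(\Omega)\le|D(v+f)|(\Omega)$ for all $f\in\Lip_0(\Omega)$. Hence $\cT_u(u)\le M=\inf\cT_u$, and Theorem \ref{thm:lg} applies.
\end{proof}

\begin{proposition}\label{prop:exist}
The functional $\cT_g$ is lower semicontinuous in $L^1(\Omega)$. It has a minimiser if $\nu(\Omega)<\infty$ and one of the following holds:
\begin{enumerate}
\item $g$ is bounded;
\item there are $q>1$ and $c>0$ with $\|f\|_{L^q}\le c\int|\nabla f|\,d\nu$ for all $f\in\Lip_0(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_n\to u$ in $L^1(\Omega)$ with $\cT_g(u_n)$ bounded. By \eqref{eq:V}, $V(u_n-g)\le\cT_g(u_n)+|Dg|(\Omega)$, so $u-g\in BV_+(\Omega)$. For fixed $k$, the functions $z_n=u-g+(1-\eta_k)(u_n-u)$ lie in $BV_+(\Omega)$, converge to $u-g$, and have traces $Tu_n-Tg$. By \eqref{eq:leib},
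\[
|Dz_n|(\Omega)\le|D(u-g)|(\Omega)+(|Du_n|+|Du|)(\Omega\setminus\Omega_k)+o(1).
\]
The lower semicontinuity of $V$ and \eqref{eq:V} therefore give
\[
\int_\Sigma|Tu-Tg|\,d\sigma\le|Du|(\Omega\setminus\Omega_k)+\liminf_n\Big(|Du_n|(\Omega\setminus\Omega_k)+\int_\Sigma|Tu_n-Tg|\,d\sigma\Big).
\]
Add the inequality $|Du|(\Omega_k)\le\liminf_n|Du_n|(\Omega_k)$ and let $k\to\infty$. This proves lower semicontinuity, which by convexity also holds in the weak topology.

Now let $(u_n)$ be a minimising sequence. In case (1), truncation at $\pm\|g\|_{L^\infty}$ does not increase $\cT_g$, by Theorem \ref{thm:trace}, so we may take $(u_n)$ uniformly bounded. In case (2), Fatou's lemma gives $\|u_n-g\|_{L^q}\le cV(u_n-g)$, which is bounded. Since $\nu(\Omega)<\infty$, in both cases a subsequence converges weakly in $L^1(\Omega)$, and its limit is a minimiser.
\end{proof}

\begin{remark}
In the setting of Section \ref{sec:PI}, condition (2) holds for every bounded $\Omega$ with $\nu(\X\setminus\Omega)>0$. This follows from the Sobolev-Poincar\'e inequality \cite{BB} on a ball $B\supset\Omega$ with $\nu(B\setminus\Omega)>0$. So solutions exist for all integrable boundary data on every such set.

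Some hypothesis is needed in Proposition \ref{prop:exist}. Let $\Omega\subset\R$ be a union of intervals of lengths $4^n$ with disjoint closures, and prescribe the value $2^{-n}$ at both ends of the $n$-th interval. The infimum is zero, but the only function with zero energy is not integrable. $\blacksquare$
\end{remark}

\end{document}
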